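# Basin sizes, Gibbs entropy and loss of dominance in the planar dissipative spin-orbit problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we derive explicit formulas for the basin sizes and the Gibbs entropy of the planar dissipative spin-orbit problem, which de Oliveira (2023) measured numerically. We prove them for the non-averaged equation at small effective oblateness, uniformly over all eccentricities $0\le e<1$ away from explicit thresholds, and with no lower bound on the dissipation. For the Moon and Mercury, they are close to the published basin sizes. At high eccentricity, we find that the Gibbs entropy is unbounded and that all basins can be arbitrarily small at once. In the transition to this regime, the observed correlation between entropy and dominance becomes the limit law $S/S_{max}=1-(1-p)/\ln(1/p)$, where $p$ is the size of the dominant, pseudo-synchronous basin.

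## 1 Introduction

Tides drive the spin of a satellite towards an equilibrium rate set by its orbit. On the way, the spin meets resonances and may be trapped in one of them, as happened to the Moon and Mercury. Goldreich and Peale (1966) computed the probability of one such capture from an averaged pendulum equation, and Henrard (1985) related it to adiabatic invariants. It is customary to multiply these probabilities when several resonances are met.

The probabilistic view of separatrix crossing goes back to Arnold (1963). Theorems were obtained by Neishtadt (2005, 2017) and by Neishtadt and Okunev (2021), for bounded ranges of the action and with one small parameter governing both the drift and the forcing. Simó and Vieiro (2010) found the conservative limit of the capture probability for planar maps from an interpolating flow. For the spin-orbit problem, periodic attractors were constructed by Biasco and Chierchia (2009), and attracting invariant curves by Celletti and Chierchia (2009), Massetti (2015) and Calleja et al. (2021). These constructions do not determine how the phase space is shared among the attractors.

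That question was studied numerically by Celletti and Chierchia (2008) and by de Oliveira (2023). The latter summarized the basin sizes by their Gibbs entropy, and observed that it follows the size of the dominant basin. Here, we prove a formula for all the basin sizes (Theorem 1) and deduce the relation between entropy and dominance in three regimes. The expression for a single capture is the classical one. What is new is its validity, for infinite time, along an unbounded number of resonances and for arbitrarily weak dissipation. This uniformity leads to the high-eccentricity law (Theorem 2), in which the accumulated captures destroy the dominance of any basin.

Sections 2 and 3 set up the model and the entropy. Section 4 states and proves the formula for the basin sizes. We apply it to the Moon and Mercury in Sec. 5 and to highly eccentric orbits in Sec. 6, and we conclude in Sec. 7.

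## 2 Physical model

We take unit semi-major axis and mean motion, with periapsis at $t=0$. The rotation angle obeys

$$\ddot\theta=-\gamma r^{-3}\sin2(\theta-f)-K(L\dot\theta-N),\qquad L=r^{-6},\quad N=\sqrt{1-e^2}\,r^{-8}. \tag{1}$$

Here $r$ and $f$ are the Keplerian radius and true anomaly, $\gamma>0$ is the equatorial oblateness, and $K>0$ is the dissipation constant. The time averages of $L$ and $N$ are (Hut 1981)

$$\bar L=\frac{1+3e^2+\frac38e^4}{(1-e^2)^{9/2}},\qquad \bar N=\frac{1+\frac{15}2e^2+\frac{45}8e^4+\frac5{16}e^6}{(1-e^2)^6}.$$

We use $x=2\theta \bmod 2\pi$ and $y=2\dot\theta$, so that the spin-orbit resonance (SOR) of type $k/2$ lies near $y=k$. Let $m$ be area divided by $2\pi$, and let $M$ be the stroboscopic map over one orbit. We set

$$\varepsilon=\delta^2=\frac{\gamma}{(1-e^2)^{3/2}},\qquad \mu=K\bar L,\qquad \lambda=\exp(-2\pi\mu),\qquad \Omega=\frac{2\bar N}{\bar L}.$$

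The effective oblateness $\varepsilon$ is the time average of $\gamma r^{-3}$. The Jacobian of $M$ is $\lambda$, and $\Omega/2$ is the pseudo-synchronous spin rate. The normalized Hansen coefficients are

$$h_k=\frac{(1-e^2)^{3/2}}{2\pi}\int_0^{2\pi}r^{-3}\cos(2f-kt)\,dt\in[-1,1].$$

With $y=k+\delta v$, we associate to each resonance the pendulum

$$x'=v,\qquad v'=\beta_k-2h_k\sin x,\qquad \beta_k=K(2\bar N-k\bar L)/\varepsilon. \tag{2}$$

Its *island* $Q_k$ is the region filled by librations. With $b_k=|\beta_k/2h_k|$, it has measure

$$a_k=m(Q_k)=\frac8\pi\sqrt{2\varepsilon|h_k|}\;\alpha(b_k)\le4\delta,\qquad \alpha(b)=\frac18\int_{x_t}^{x_s}\sqrt{2(\cos x-\cos x_s+b(x-x_s))}\,dx. \tag{3}$$

Here $x_s=\pi-\arcsin b$, and $x_t$ is the preceding zero of the radicand. We have $\alpha(0)=1$, and we put $a_k=0$ if $|\beta_k|\ge2|h_k|$.

## 3 Entropy

Let $B_k$ be the set of points whose orbit converges to a SOR of type $k/2$. As in de Oliveira (2023), attractors of the same type count as one final state. That work also groups the quasi-periodic attractors into one state and the higher-order resonances into another. We collect everything outside the $B_k$ in a single class $B_*$.

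For a set $X$, write $\mathbf m(X)=(m(X\cap B_l))_l$, with $l\in\mathbb Z\cup\{*\}$. We denote the $\ell^1$ norm by $\|\cdot\|$ and the unit vectors by $\mathbf 1_l$. For a fixed window $W=\{y_-\le y\le y_+\}$, the basin sizes and the Gibbs entropy are

$$p=\frac{\mathbf m(W)}{y_+-y_-},\qquad S=\sum_lp_l\ln\frac1{p_l}\le S_{max}=\ln N_A,$$

where $N_A$ is the number of nonzero entries of $p$. A finer classification of the final states can only raise $S$ and shrink the basins.

## 4 Basins of attraction

### 4.1 Formula for the basin sizes

We say that $\Omega$ is *covered* if $|\Omega-k|<a_k/2$ for some integer $k$, and then we put $k_-=k_+=k$. Otherwise we put $k_-=\lfloor\Omega\rfloor$ and $k_+=k_-+1$, and we call $[k_-,k_+]$ the *central gap*. Let

$$P_k=\min\Big\{1,\frac{a_k}{|\Omega-k|+a_k/2}\Big\}.$$

To each gap $[k,k+1]$ we assign a probability vector $q_k$. It equals $\mathbf 1_*$ on the central gap, and

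$$q_{k-1}=P_k\mathbf 1_k+(1-P_k)q_k\quad(k\le k_-),\qquad q_k=P_k\mathbf 1_k+(1-P_k)q_{k-1}\quad(k\ge k_+). \tag{4}$$

In the covered case $P_{k_\pm}=1$, so no starting value is needed. Define $q(y)=\mathbf 1_k$ for $|y-k|\le a_k/2$, and $q(y)=q_k$ on the rest of $[k,k+1]$. Finally, set

$$\hat p=\frac1{y_+-y_-}\int_{y_-}^{y_+}q(y)\,dy,\qquad \Theta=\min\Big\{1,\ \delta\ln\Omega+\frac{\delta}{\operatorname{dist}(\Omega,\mathbb Z)}\Big\}.$$

**Theorem 1.** *Fix $W$ and $C_0,c_0>0$. Suppose that*

$$0\le e<1,\qquad 0<K\bar N\le C_0\varepsilon,\qquad \big|\,|\Omega-k|-a_k/2\,\big|\ge c_0\delta\quad\text{for all }k\in\mathbb Z. \tag{5}$$

*Then, as $\varepsilon\to0$ and uniformly in $e$ and $K$,*

$$\|p-\hat p\|=o(\Theta),\qquad N_A\le\Omega+O(1).$$

The last condition in (5) removes thin neighbourhoods of the thresholds at which $\hat p$ jumps.

In the proof we follow an arbitrary sequence of parameters with $\varepsilon\to0$, and we pass to subsequences freely. The index $k$ may vary along the sequence, which makes the estimates uniform in $k$. All heights satisfy $|y|\le C\Omega$, and (5) gives $\mu\Omega=O(\varepsilon)$.

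### 4.2 Area flux

For a curve $\Gamma$ that winds once around the cylinder, define its action by $I(\Gamma)=\frac1{2\pi}\oint_\Gamma y\,dx$. Along the flow, $\dot I=-K(LI-2N)$. Therefore

$$I(M\Gamma)-\Omega'=\lambda\,(I(\Gamma)-\Omega'),\qquad \Omega'=\frac{\int_0^{2\pi}2Nw\,dt}{\int_0^{2\pi}Lw\,dt},\qquad w=\exp\Big(K\int_0^tL\Big).$$

Since $w=1+O(\mu)$, we have $\Omega'=\Omega+O(\varepsilon)$. Using $\Omega'$ in $P_k$ changes $\hat p$ by $O(\delta\Theta)$ and preserves (5) with a smaller $c_0$. For the rest of Sec. 4 we write $\Omega$ for $\Omega'$.

Let $\mathbf m(\Gamma,\Gamma')$ be the vector of signed measures of the basins between two such curves, counted positively where $\Gamma'$ is above $\Gamma$. Define the *flux*

$$\Phi_\Gamma=\frac{\mathbf m(\Gamma,M\Gamma)}{1-\lambda}.$$

We write $\Phi_y$ for the flux of a horizontal circle. We call $\Gamma$ a *barrier* if it is disjoint from $M^n\Gamma$ for some $n\ge1$.

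**Lemma 1.** *The entries of $\Phi_\Gamma$ add up to $\Omega-I(\Gamma)$, and*

$$\Phi_{M\Gamma}=\lambda\Phi_\Gamma,\qquad \Phi_\Gamma-\Phi_{\Gamma'}=\mathbf m(\Gamma,\Gamma'). \tag{6}$$

*If $\Gamma$ is a barrier, then $\Phi_\Gamma/(\Omega-I(\Gamma))$ is a probability vector.*

*Proof.* The sum follows from the rule for $I(M\Gamma)$. The basins are invariant, so $\mathbf m(M\Gamma,M\Gamma')=\lambda\mathbf m(\Gamma,\Gamma')$. This gives the first identity, and also

$$\mathbf m(\Gamma,M\Gamma)-\mathbf m(\Gamma',M\Gamma')=(1-\lambda)\mathbf m(\Gamma,\Gamma'),$$

which is the second. For a barrier, the entries of $(1-\lambda^n)\Phi_\Gamma=\mathbf m(\Gamma,M^n\Gamma)$ all have the same sign. ∎

The same statements hold for curves that bound a disc $X$, with $I(\Gamma)=m(X)$, $\Phi_\Gamma=-\mathbf m(X)$, and $0$ in place of $\Omega$.

### 4.3 Transport across KAM curves

We use the following form of the KAM theorem.

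**KAM theorem.** *Let $T_0$ be real analytic and exact symplectic. Suppose that it is $\sigma$-close to $(\varphi,J)\mapsto(\varphi+\varpi(J),J)$ on a fixed complex neighbourhood of $\mathbb T\times[J_1,J_2]$, with $|\varpi'|$ bounded above and away from zero. For small $\sigma$, there is a closed set $E\subset[J_1,J_2]$ whose complement has length at most $C\sigma^{1/3}$. For each $s\in E$, there is an invariant graph $J=s+g_s(\varphi)$, where $g_s$ has zero mean and*

$$|g_s|\le C\sigma^{2/3},\qquad |g_s-g_{s'}|\le C\sigma^{1/3}|s-s'|.$$

This is Theorem A of Pöschel (2001), with action radius $\sigma^{1/2}$ and Diophantine constant $\sigma^{1/3}$, applied to an analytic Hamiltonian whose period map is $T_0$ (Kuksin and Pöschel 1994). Indeed, that theorem bounds the action and angle corrections of the tori by $C\sigma^{2/3}$ and $C\sigma^{1/6}$. Their Lipschitz constants in the frequency are bounded by $C\sigma^{1/3}$ and $C\sigma^{-1/6}$. Writing the tori as graphs gives the stated bounds. See Shang (2000) for a direct treatment of maps.

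Consider an annulus with analytic coordinates $(\varphi,I)$ in which $m=d\varphi\,dI/2\pi$ and each circle $I=\text{const}$ has action $I$. Write $I=I_0+\rho J$ with $J\in[J_1,J_2]$, and factor

$$M^n=D\circ T_0,\qquad D(\varphi,I)=(\varphi,\ \Omega+\lambda^n(I-\Omega)).$$

The map $T_0$ preserves areas and actions, so it is exact symplectic. Its invariant curves are translated by $M^n$ towards $\Omega$, much like the Rüssmann curves used by Massetti (2015). The next lemma shows that the normalized flux hardly changes across the annulus, however close $\lambda$ is to 1.

**Lemma 2.** *Suppose that $T_0$ satisfies the hypotheses of the KAM theorem in $(\varphi,J)$, and that on the annulus*

$$|\Omega-I|\ge c\rho,\qquad (1-\lambda^n)|\Omega-I|\le\tau\rho.$$

*For small $\sigma$, the annulus contains a barrier, and there is a probability vector $\nu$ such that each circle $\Gamma=\{I=\text{const}\}$ satisfies*

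$$\|\Phi_\Gamma-(\Omega-I)\nu\|\le C\rho(\sigma^{1/3}+\tau).$$

*Proof.* Assume $I<\Omega$, the other case being symmetric. Express the KAM graphs in the variable $I$, as $\Gamma_s:\ I=s+g_s$ with $|g_s|\le C\rho\sigma^{2/3}$. Then $M^n\Gamma_s=D\Gamma_s$ is the graph of $s^++\lambda^ng_s$, where $s^+=\Omega+\lambda^n(s-\Omega)$. It lies above $\Gamma_s$ because $|g_s|<\Omega-s$. Thus $\Gamma_s$ is a barrier, and $\nu^s=\Phi_{\Gamma_s}/(\Omega-s)$ is a probability vector.

The flux of $M^n\Gamma_s$ is $(\Omega-s^+)\nu^s$. For $s'\in E$ with $s'\ge s^+$, Eq. (6) gives

$$\|(\Omega-s^+)\nu^s-(\Omega-s')\nu^{s'}\|\le s'-s^++\sup|g_{s'}-\lambda^ng_s|.$$

Moreover, $(1-\lambda^n)|g_s|=(s^+-s)|g_s|/(\Omega-s)\le C\sigma^{2/3}(s'-s)$. Hence

$$(\Omega-s')\|\nu^s-\nu^{s'}\|\le2(s'-s^+)+C\sigma^{1/3}(s'-s). \tag{7}$$

Take $s_0=\min E$ and $s_{i+1}=\min(E\cap[s_i^+,\infty))$, for as long as this is defined. The intervals $(s_i^+,s_{i+1})$ are disjoint and miss $E$, so their total length is at most $C\rho\sigma^{1/3}$. The values of $\Omega-I$ on the annulus are comparable. Summing (7), we get

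$$(\Omega-I)\|\nu^{s_i}-\nu^{s_0}\|\le C\rho\sigma^{1/3}.$$

Each circle lies within $C\rho(\sigma^{1/3}+\tau)$ of some $\Gamma_{s_i}$. By (6), we may take $\nu=\nu^{s_0}$. ∎

### 4.4 Local forms of the map

**Lemma 3.**

*(a) There is $R_0$ with the following property. If $d=\operatorname{dist}(y_0,\mathbb Z)\ge R_0\delta$, then the annulus $|y-y_0|\le d/4$ has coordinates as in Sec. 4.3, with $I=y+O(\varepsilon/d)$ and*

$$\rho=d,\qquad n=\lceil1/d\rceil,\qquad \sigma=C\varepsilon^2/d^4,\qquad \tau=C\varepsilon/d^2.$$

*(b) Suppose that $(h_k,\beta_k)\to(h,\beta)$ and $2\pi\delta n\to t$. In the variables $(x,v)$, the map $M^n$ converges to the time-$t$ map of (2) with coefficients $(h,\beta)$. The convergence is uniform on a complex neighbourhood of any compact real set.*

*Proof.* We work with $|\operatorname{Im}x|$ and $|\operatorname{Im}y|$ bounded. The integrals of $\gamma r^{-3}$, $KL|y|$ and $KN$ over a period are $O(\varepsilon)$, uniformly in $e$. So $y$ varies by $O(\varepsilon)$ during a period.

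Let $x^0(t)=x+yt+O(\varepsilon)$ be the solution for $\gamma=0$. Its period map is affine:

$$M^0(x,y)=(x+2\pi y+O(\varepsilon),\ \Omega+\lambda(y-\Omega)).$$

Variation of constants gives $M=M^0\circ G$, where $G$ is the period map of the Hamiltonian $-2\gamma r^{-3}w\cos(x^0(t)-2f)$. Up to $O(\varepsilon^2)$, the map $G$ is the time-one map of

$$u=-2\gamma\int_0^{2\pi}r^{-3}\cos(x+yt-2f)\,dt=u_+(y)\exp(ix)+u_-(y)\exp(-ix)=O(\varepsilon).$$

At $y=k$, we have $u=-4\pi\varepsilon h_k\cos x$. Therefore, modulo $2\pi$ in $x$,

$$M(x,v)=(x,v)+2\pi\delta\,(v,\ \beta_k-2h_k\sin x)+O(\delta^2).$$

Part (b) is now the convergence of Euler's method.

For (a), put

$$\chi=\sum_\pm\frac{u_\pm(y)\exp(\pm ix)}{\exp(\pm2\pi iy)-1}.$$

On the complex domain $|y-y_0|\le d/2$, we have $\chi=O(\varepsilon/d)$ and $\chi(x+2\pi y,y)-\chi(x,y)=u$. Let $\Psi$ be the time-one map of $\chi$. Then

$$\Psi^{-1}M\Psi=M^0\circ\big[(M^0)^{-1}\Psi^{-1}M^0\big]\circ G\circ\Psi.$$

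The bracket is the time-one map of $-\lambda^{-1}\chi\circ M^0=-\chi-u+O(\varepsilon^2/d^2)$.

In the variables $x$ and $J=(y-y_0)/d$, the vector fields of $\chi$ and $u$ have sizes $O(\varepsilon/d^2)$ and $O(\varepsilon/d)$. The last three factors therefore compose to the identity, up to $O(\varepsilon^2/d^3)$. In these variables $M^0$ has Lipschitz constant $1+O(d)$, and it moves $J$ by $O(\varepsilon/d)$.

After $n$ steps, the error is thus $O(\varepsilon^2/d^4)$ and the drift in $J$ is $O(\varepsilon/d^2)$. Finally, $D^{-1}(M^0)^n$ is a linear twist of slope $2\pi nd(1+o(1))$. We take $(\varphi,I)=\Psi^{-1}(x,y)$. ∎

We record two consequences.

**Rotational annuli.** Suppose that $\beta=0$, and take a compact annulus of rotational level curves of the limit pendulum on which $|\Omega-I|\ge c\delta$. The frequency is strictly monotone there. By (b), Lemma 2 applies in the action-angle variables of the pendulum, with $\rho=\delta$, $\sigma\to0$ and $\tau=O(|\beta_k|+\delta)\to0$.

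**Trapping bands.** Along a SOR of type $k/2$, the variable $y$ has mean $k$ and varies by $O(\varepsilon)$. A band bounded by a barrier of action below $\Omega$ and a barrier of action above $\Omega$ is mapped into itself by a power of $M$. It can therefore meet $B_k$ only if it comes within $O(\varepsilon)$ of $y=k$. By (a), there is such a band of height $\Omega+O(1)$ containing $W$. This proves that $N_A\le\Omega+O(1)$.

### 4.5 Resonant islands

**Lemma 4.** $m(Q_k\setminus B_k)=o(\delta)$.

*Proof.* Let $(h_k,\beta_k)\to(h,\beta)$. If $|\beta|\ge2|h|$, then $a_k=o(\delta)$ and we are done. Otherwise the limit pendulum has a nondegenerate centre. Choose $t$ so that the rotation angle of its time-$t$ map at the centre lies in $(0,\pi/4)$. Let $T=M^n$, with $2\pi\delta n\to t$.

The map $T$ has a unique fixed point near the centre. Its image under $M$ is also fixed by $T$ and is nearby, so the two points coincide. This point is a SOR of type $k/2$.

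There are area-preserving coordinates $\zeta\in\mathbb C$ around it in which

$$T(\zeta)=\lambda^{n/2}\zeta\exp i(\vartheta+B|\zeta|^2)+O(|\zeta|^4), \tag{8}$$

with uniform bounds. This is the usual Birkhoff reduction. Since the Jacobian is constant, the terms to be removed are Hamiltonian. The divisor of a monomial $\zeta^j\bar\zeta^l$ of degree 3 or 4 is

$$1-\lambda^{n(j+l-2)/2}\exp i(j-l)\vartheta,$$

which stays away from zero unless $j=l$. The limit of $B$ is a nonzero multiple of $3V''V''''-5(V''')^2$ at the centre, where $V=-2h\cos x-\beta x$. This number is negative because $V''''=-V''$.

By (8), the disc $|\zeta|\le\varrho_*=c(1-\lambda^n)^{1/3}$ is attracted to the fixed point. Note that $\varrho_*\to0$. Fix a small $\varrho_0$ and consider an annulus $\varrho\le|\zeta|\le2\varrho$, with $\varrho_*\le\varrho\le\varrho_0$. In the variables $\arg\zeta$ and $J=|\zeta|^2/\varrho^2$, one step of (8) has twist of order $\varrho^2$, and error and drift $O(\varrho^3)$. So Lemma 2, in its version for discs, applies to $T^{\lceil\varrho^{-2}\rceil}$ with $\sigma,\tau=O(\varrho)$.

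Consequently, the vector $\mathbf m(X)/m(X)$ of the enclosed disc $X$ changes by $O(\varrho^{1/3})$ across the annulus. Summing over dyadic radii, it equals $\mathbf 1_k+O(\varrho_0^{1/3})$ at radius $\varrho_0$.

This last disc differs by a relative area $O(\varrho_0)+o(1)$ from a disc bounded by a level curve of the limit pendulum. From there on, we use the action-angle variables of the island. The frequency is analytic and nonconstant, so the twist vanishes at finitely many levels in any compact range. Remove arbitrarily thin annuli around those levels and next to the separatrix. On each remaining annulus, Lemma 2 applies with $\sigma,\tau\to0$, and the vector changes by $o(1)$. Across a removed annulus it changes by at most twice the relative area of that annulus.

Let $\varepsilon$, then the removed widths, and then $\varrho_0$ tend to zero. ∎

### 4.6 Gaps and crossings

**Lemma 5.** *For each gap $k\le y\le k+1$ there is a probability vector $\nu_k$ such that, with $d=\operatorname{dist}(y,\mathbb Z)$,*

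$$\|\Phi_y-(\Omega-y)\nu_k\|\le C\delta\min\{1,(\delta/d)^{1/3}\}.$$

*For the central gap, $\nu_k=\mathbf 1_*$.*

*Proof.* If the gap is not central, then $\Omega$ is outside it or within $2\delta$ of an end. After enlarging $R_0$, Lemma 2 applies to every annulus of Lemma 3(a) in the gap. Including the replacement of its circles by horizontal ones, the error is

$$Cd(\varepsilon/d^2)^{2/3}=C\delta(\delta/d)^{1/3}.$$

Let $\nu_k$ be the vector of the annulus centred at $k+\frac12$. Move towards either end through centres $z_i$ at distances $d_i=\frac12(\frac45)^i$ from it. Each annulus contains the next centre. Comparing there, consecutive vectors differ by at most $C\delta(\delta/d_i)^{1/3}/|\Omega-z_{i+1}|$.

For $y$ in the $i$-th annulus, we have $|\Omega-y|\le C|\Omega-z_l|$ for all $l\le i$. Summing the geometric series proves the bound for $d\ge R_0\delta$. The remaining values follow because $y\mapsto\Phi_y$ is 1-Lipschitz, by (6).

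In the central gap, there is a barrier $\Gamma_-$ of action below $\Omega$ in the strip $c\delta\le y-k_-\le C\delta$. If $\Omega-k_-\ge2R_0\delta$, we obtain it from Lemma 3(a) with $y_0=k_-+R_0\delta$. Otherwise $\beta_{k_-}\to0$. We then use the rotational annulus whose action exceeds $k_-+a_{k_-}/2$ by between $c_0\delta/4$ and $c_0\delta/2$, as (5) allows. In the same way, there is a barrier $\Gamma_+$ of action above $\Omega$ just below $k_+$.

The band between them is a trapping band that stays at distance $c\delta$ from the integers. Hence it lies in $B_*$. The vectors $\Phi_{\Gamma_-}$ and $-\Phi_{\Gamma_+}$ are nonnegative, and by (6) their sum is a multiple of $\mathbf 1_*$. So each of them is such a multiple, and

$$\Phi_\Gamma=(\Omega-I(\Gamma))\mathbf 1_*\quad\text{for every curve }\Gamma\text{ in the closed band}. \tag{9}$$

The Lipschitz property covers the two strips of height $O(\delta)$ that remain. ∎

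We call the sequence *regular* if $\Omega$ is bounded and stays away from the integers. This is equivalent to $\Theta=O(\delta)$.

**Lemma 6.** *We have*

$$(\Omega-k+a_k/2)\,\nu_{k-1}-(\Omega-k-a_k/2)\,\nu_k=a_k\mathbf 1_k+O(\delta). \tag{10}$$

*The error is $o(\delta)$ if $\beta_k\to0$ or if the sequence is regular. In the regular case, for each fixed $R$, all of $\{|y-k|\le R\delta\}\setminus Q_k$ lies in $B_*$, apart from a set of measure $o(\delta)$.*

*Proof.* Lemma 5 at $y=k$, applied from both sides, gives (10).

*The case $\beta_k\to0$.* Fix a large $R$ and a small $\eta$. Suppose first that the gap below $k$ is not central. Apply Lemma 2 to the rotational annulus

$$k-R\delta\le I\le k-a_k/2-\eta\delta.$$

Its outer boundary lies within $C\delta/R$ of the circle $y=k-R\delta$, where Lemma 5 applies. The value of $|\Omega-I|$ on the inner boundary $\Gamma$ is at most twice its value on the outer one. Therefore

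$$\Phi_\Gamma=(\Omega-k+a_k/2)\nu_{k-1}+O(\eta\delta+\delta R^{-1/3})+o(\delta).$$

If that gap is central, take for $\Gamma$ a barrier in the rotational annulus at action distance between $\eta\delta$ and $2\eta\delta$ below the separatrix. It can serve as $\Gamma_+$ in (9), and the same formula follows.

Symmetrically, there is a curve $\Gamma'$ just above the separatrix whose flux is $(\Omega-k-a_k/2)\nu_k$, with the same error. Lemma 4 gives

$$\mathbf m(\Gamma,\Gamma')=a_k\mathbf 1_k+O(\eta\delta)+o(\delta).$$

Apply (6), and let $\eta\to0$ and $R\to\infty$.

*The regular case.* Finitely many uses of (10), starting from the central gap, give $\nu_l=\mathbf 1_*+O(\delta)$ for all the gaps concerned. We first prove the last assertion of the lemma.

If $\beta_k\to0$, Lemma 2 and (6) show that each rotational annulus $X$ has $\mathbf m(X)=m(X)\mathbf 1_*+o(\delta)$. These annuli exhaust the complement of the island.

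If $\beta_k\to\beta>0$, then $v\to+\infty$ along almost every orbit of the limit pendulum outside its island. Let $X$ be a compact set of such points, in the variables $(x,v)$, with $|v|\le R$. Lemma 3(a) provides a barrier $\Gamma$ for some $M^n$ with $n=O(1/\delta)$, lying above $X$ and at height $k+O(\delta)$. By Lemma 3(b), there is a fixed $l$ such that $M^{nl}X$ lies above $\Gamma$. Thus, entry by entry,

$$\mathbf m(X)\le\mathbf m(M^{-nl}\Gamma,\Gamma)=(\lambda^{-nl}-1)\Phi_\Gamma.$$

The factor is $O(\delta)$, and the entries of $\Phi_\Gamma$ other than $*$ have total size $O(\delta)$. Hence $m(X\setminus B_*)=O(\delta^2)$, and we exhaust by such sets $X$. The case $\beta<0$ is symmetric.

Together with Lemma 4, this gives, for $R\ge3$,

$$\Phi_{k-R\delta}-\Phi_{k+R\delta}=a_k\mathbf 1_k+(2R\delta-a_k)\mathbf 1_*+o(\delta).$$

By Lemma 5, the left side is

$$(\Omega-k)(\nu_{k-1}-\nu_k)+2R\delta\mathbf 1_*+O(\delta R^{-1/3})+o(\delta).$$

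Letting $R\to\infty$ yields (10) with error $o(\delta)$. ∎

### 4.7 Proof of Theorem 1

Put $j_k=|\Omega-k|+\delta$. If $|\Omega-k|>a_k/2$, divide (10) by $|\Omega-k|+a_k/2$, which is at least $cj_k$ by (5). We find that the $\nu_k$ satisfy (4), with an error $\xi_k$ of size $O(\delta/j_k)$. This error is $o(\delta/j_k)$ in the two cases of Lemma 6.

If $|\Omega-k|<a_k/2$, then $\beta_k\to0$. The two vectors on the left of (10) have positive coefficients, each at least $c\delta$. Positivity gives $\nu_{k-1},\nu_k=\mathbf 1_k+o(1)$, which is again (4) with error $o(\delta/j_k)$.

For a gap $i<k_-$ that meets the window, it follows that

$$\|\nu_i-q_i\|\le\sum_{i<k\le k_-}w_k\|\xi_k\|,\qquad w_k=\prod_{i<l<k}(1-P_l). \tag{11}$$

The gaps above $\Omega$ are treated symmetrically.

*Regular sequences.* The sum has boundedly many terms, so $\nu_i-q_i=o(\delta)$. Outside the strips $|y-k|\le R\delta$, Lemma 5 and (6) show that the contributions to $\mathbf m(W)$ and to $\int q$ agree up to $O(\delta R^{-1/3})+o(\delta)$. Inside the strips, they agree up to $o(\delta)$ by Lemmas 4 and 6. This also holds if an end of $W$ is an integer, since $Q_k$ is symmetric about $y=k$. Letting $R\to\infty$ gives $\|p-\hat p\|=o(\delta)$.

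*All other sequences.* We may assume that $\delta=o(\Theta)$. We claim that

$$\sum_kw_k\,\delta/j_k\le C\Theta. \tag{12}$$

The harmonic sum gives the bound $C\delta\ln\Omega+C\delta/(\operatorname{dist}(\Omega,\mathbb Z)+\delta)$. This suffices when $\Omega$ is bounded.

If $\Omega\to\infty$, the Appendix shows that $h_k\ge\frac12$ for $j_k\le c\Omega$. For small $c$, these resonances also have $b_k\le\frac12$, so $P_k\ge c'\delta/j_k$. Since $\sum w_kP_k\le1$, they contribute $O(1)$ to the sum. The other resonances contribute $O(\delta)$. Together with the harmonic bound, this proves (12).

Given $\eta>0$, Lemma 6 provides $\beta_0>0$ such that, for small $\varepsilon$, the condition $|\beta_k|\le\beta_0$ implies $\|\xi_k\|\le\eta\delta/j_k$. These terms contribute at most $C\eta\Theta$ to (11). The remaining $O(\Omega)$ terms have $j_k\ge c\beta_0\Omega$, so they contribute $O(\delta/\beta_0)=o(\Theta)$. Hence $\nu_i-q_i=o(\Theta)$.

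Finally, by Lemma 5 and (6), the part $X$ of $W$ in the $i$-th gap satisfies $\mathbf m(X)=m(X)\nu_i+O(\delta)$. The corresponding part of $\int q$ is $m(X)q_i+O(\delta)$. Summing over the gaps completes the proof. ∎

**Remark.** The only property of $B_*$ that we used is that it contains the trapping band of the central gap. So, apart from a fraction $o(\Theta)$ of the window, the orbits in $B_*$ end up between the two resonances adjacent to $\Omega$. For this reason we call $B_*$ the pseudo-synchronous basin.

## 5 Moon & Mercury

These two bodies illustrate different limits of Theorem 1. In both, we let $\gamma\to0$ with $0<K\le C\gamma$.

**Corollary 1 (Mercury's regime).** *Fix $e$ with $\Omega\notin\mathbb Z$ and $y_-<\Omega<y_+$. For $y_-<k<y_+$,*

$$p_k=\frac{a_k}{y_+-y_-}\,\frac{|\Omega-y_\mp|}{|\Omega-k|}+o(\sqrt\gamma),$$

*where $y_-$ is used for $k<\Omega$ and $y_+$ for $k>\Omega$. Moreover,*

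$$S=\tfrac12(1-p_*)\ln(1/\gamma)+O(\sqrt\gamma).$$

*Proof.* Here $\Theta=O(\sqrt\gamma)$ and $P_k=a_k/|\Omega-k|+O(\gamma)$. For $k<\Omega$, we have

$$(y_+-y_-)\hat p_k=a_k+(k-y_-)P_k+O(\gamma),$$

and similarly for $k>\Omega$. Boundedly many $p_k$ are nonzero, and each is $O(\sqrt\gamma)$. Thus $p_k\ln(1/p_k)=\frac12p_k\ln(1/\gamma)+O(\sqrt\gamma)$, while the term of $p_*$ is $O(\sqrt\gamma)$. ∎

**Corollary 2 (the Moon's regime).** *Let $e$ tend to a value at which $\Omega=k$ and $h_k\ne0$, where $y_-<k<y_+$. Suppose that $2(\Omega-k)/a_k\to z$. If $|z|<1$, then $p_k\to1$. If $|z|>1$, then*

$$p_k\to\frac{2}{1+|z|}\,\frac{|k-y_\mp|}{y_+-y_-},$$

*with $y_-$ for $z>1$ and $y_+$ for $z<-1$. In both cases,*

$$S=-p_k\ln p_k-(1-p_k)\ln(1-p_k)+o(1).$$

*Proof.* We have $P_k\to\min\{1,2/(1+|z|)\}$. All the other $P_l$ tend to zero, and $N_A$ is bounded. ∎

The threshold $|z|=1$ corresponds to the criterion of Goldreich (1966). For the synchronous resonance and $\gamma=10^{-4}$, it lies near $e=0.04$. At $e=0.285$, the value $\Omega\approx3.0005$ is covered by the 3/2 resonance. Both facts agree with the changes in the basins described by de Oliveira (2023).

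We can also evaluate $\hat p$ by hand at $\gamma=K=10^{-4}$. The text of that work does not state its window, and we take $0\le\dot\theta\le3$.

- For the Moon, $\Omega=2.0362$ and $a_2=0.0341$.
- For Mercury, $\Omega=2.5117$, $a_2=0.0150$ and $a_3=0.0094$.

All the other $a_k$ vanish.

**Table 1.** The formula compared with the numerical values of de Oliveira (2023).

| Body | Method | 1/1 | 3/2 | Entropy |
|---|---|---|---|---|
| Moon | formula | 21.8% | none | 0.524 |
| Moon | published, grid | 22.13% | none | 0.529 |
| Moon | published, Monte Carlo | 21.64% | none | 0.522 |
| Mercury | formula | 1.21% | 1.11% | 0.126 |
| Mercury | published, grid | 1.38% | 1.17% | 0.136 |
| Mercury | published, Monte Carlo | 1.21% | 1.27% | 0.133 |

Our error term is not explicit, so the table is a consistency check rather than a certified computation. There is one disagreement. For the Moon at $K=10^{-5}$ and $10^{-6}$, the formula still gives a synchronous basin of about 22%, whereas the appendix of that work reports less than 1%. Corollary 2 shows that the limiting size does not depend on $K$ in this range, so those entries merit a new computation.

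## 6 Highly eccentric orbits

As $e\to1$, we have $\Omega\sim\frac{33}5(1-e^2)^{-3/2}$, so an orbit that starts in $W$ faces an unbounded number of resonances. The Appendix shows that $h_k$ tends to a constant $h_\infty\in(0.74,0.77)$ when $k/\Omega\to1$. Put

$$\kappa=\frac8\pi\sqrt{2h_\infty\varepsilon}.$$

The capture probabilities near $\Omega$ then behave like $\kappa/|\Omega-k|$. Each one is small, but their sum need not be.

**Theorem 2.** *Fix $W$. Let $e\to1$ and $\varepsilon\to0$, with $0<K\bar N\le C_0\varepsilon$ and $\operatorname{dist}(\Omega,\mathbb Z)/\delta\to\infty$. Suppose that $\kappa\ln\Omega\to\Lambda\in(0,\infty]$. Then*

$$p_*\to p_\infty=\exp(-\Lambda),\qquad \max_{k\in\mathbb Z}p_k\to0,\qquad S_{max}\sim\frac32\ln\frac1{1-e},$$

*and*

$$\frac S{S_{max}}\longrightarrow1-\frac{1-p_\infty}{\ln(1/p_\infty)}. \tag{13}$$

*For $\Lambda=\infty$, the right side is read as 1. In that case every basin size tends to zero, and $S\sim\frac32\ln\frac1{1-e}$.*

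*Proof.* The window stays at a bounded distance from the gap $[0,1]$, so $\hat p=q_0+O(\delta)$. Theorem 1 gives $\|p-q_0\|\to0$.

Draw a final state with law $q_0$. Set $j=\max\{1,\Omega-k\}$ for the state $k$, and $j=1$ for the state $*$. We have $\max P_k\to0$, and we split the resonances at $j=\eta\Omega$.

- Those with $j>\eta\Omega$ have $\sum P_k=O(\delta\ln(1/\eta))\to0$.
- Those with $j\le\eta\Omega$ have $b_k=O(\eta)$. So $a_k/\kappa$ is uniformly close to 1 when $\eta$ is small and $e$ is close to 1.

For $0\le s<1$, the probability of passing all resonances with $j>\Omega^s$ is therefore

$$\prod_{j>\Omega^s}(1-P_k)=\exp\big(-(1+o(1))(1-s)\kappa\ln\Omega+o(1)\big)\to\exp(-\Lambda(1-s)). \tag{14}$$

Taking $s=0$ gives $p_*\to\exp(-\Lambda)$, and $(q_0)_k\le P_k$ gives $\max p_k\to0$. Integrating (14) over $s$, we obtain

$$\frac{\mathbb E\ln j}{\ln\Omega}\to1-\frac{1-\exp(-\Lambda)}\Lambda.$$

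Each state has $q_0$-probability at most $1/j$, so the entropy of $q_0$ is at least $\mathbb E\ln j$. For an upper bound, specify first the dyadic block of $j$ and then the state within that block. This gives at most $\mathbb E\ln j+\ln\ln\Omega+O(1)$.

Both $p$ and $q_0$ are supported on $O(\Omega)$ states. By Fano's inequality, their entropies differ by at most

$$\|p-q_0\|\ln(C\Omega)+\ln2=o(\ln\Omega).$$

It remains to estimate $N_A$. The support of $p$ carries $q_0$-mass $1-o(1)$. By (14), the states with $j>\Omega^s$ carry a mass bounded away from zero, and each carries at most $\Omega^{-s}$. Thus $N_A\ge c_s\Omega^s$ for every $s<1$. Since $N_A\le\Omega+O(1)$, we get $\ln N_A\sim\ln\Omega\sim\frac32\ln\frac1{1-e}$, and (13) follows. ∎

Every $\Lambda\in(0,\infty]$ occurs. For each small $\varepsilon$, choose $e$ so that $\Omega$ is a half-odd integer of the required size, and take any admissible $K$.

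The right side of (13) decreases from 1 to 0 as $p_\infty$ goes from 0 to 1. In this regime, the normalized entropy and the size of the dominant basin therefore determine each other. The unboundedness of $S$ and the absence of a dominant basin also hold when all attractors are counted separately, by the last observation of Sec. 3.

## 7 Conclusions

In this work, we have reduced the basin sizes of the weakly perturbed spin-orbit problem to the recursion (4), with an error that is uniform in the eccentricity and the dissipation. The argument rests on the exact flux identities (6), and it does not require following individual orbits through chaotic layers.

The link between entropy and dominance takes three forms. In Mercury's regime, the entropy is, to leading order, the non-dominant share times $\frac12\ln(1/\gamma)$. In the Moon's regime, it is the binary entropy of the resonant basin. At high eccentricity it obeys (13), and it can approach its maximum $\ln N_A$ to leading order while $N_A$ diverges.

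The results are asymptotic in $\varepsilon$, so they do not cover Hyperion, for which $\varepsilon\approx0.4$. We have also not resolved $B_*$ into individual attractors. Explicit error constants, and an extension to other rheological models, are natural next steps.

## Appendix: Hansen coefficients at high eccentricity

**Lemma 7.** *If $e\to1$ and $k/\Omega\to1$, then $h_k\to h_\infty$, where $0.74<h_\infty<0.77$.*

*Proof.* Using the true anomaly as the variable,

$$h_k=\frac1{2\pi}\int_{-\pi}^\pi(1+e\cos f)\cos(2f-kt(f))\,df,\qquad t(f)=\int_0^f\frac{(1-e^2)^{3/2}\,df'}{(1+e\cos f')^2}.$$

With $s=\tan(f/2)$ and $A=33/10$, we have $kt(f)\to A(s+s^3/3)$. Dominated convergence and the substitution $z=1-is$ give

$$h_\infty=\frac2\pi\int_{\mathbb R}\frac{\exp(-iA(s+s^3/3))}{(1-is)^4}\,ds=\frac{4\exp(-2A/3)}{2\pi i}\int_{\operatorname{Re}z=1}z^{-4}\exp(Az^2-Az^3/3)\,dz.$$

Write $\exp(-Az^3/3)=1-Az^3/3+F(z)$. The first two terms are evaluated by Hankel's formula,

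$$\frac1{2\pi i}\int_{\operatorname{Re}z=1}z^{-l}\exp(Az^2)\,dz=\frac{A^{(l-1)/2}}{2\,\Gamma((l+1)/2)}.$$

The function $z^{-4}\exp(Az^2)F(z)$ is entire and decays in the strip $0\le\operatorname{Re}z\le1$. We may therefore move its contour to the imaginary axis, where $|F(z)|\le A^2|z|^6/18$. Hence

$$\Big|\,h_\infty-4\exp(-2A/3)\Big(\frac{2A^{3/2}}{3\sqrt\pi}-\frac A6\Big)\Big|\le4\exp(-2A/3)\frac{\sqrt A}{72\sqrt\pi}.$$

The central value lies between 0.755 and 0.756, and the right side is less than 0.007. ∎

The lemma holds along every such sequence. So $h_k$ is uniformly close to $h_\infty$ when $1-e$ and $|k/\Omega-1|$ are small, which is the form used in Secs. 4.7 and 6.

## References

Arnold VI (1963) Small denominators and problems of stability of motion in classical and celestial mechanics. Russ Math Surv 18(6):85–191

Biasco L, Chierchia L (2009) Low-order resonances in weakly dissipative spin-orbit models. J Differ Equ 246:4345–4370

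Calleja R, Celletti A, Gimeno J, de la Llave R (2021) KAM quasi-periodic tori for the dissipative spin-orbit problem. arXiv:2107.02853

Celletti A, Chierchia L (2008) Measures of basins of attraction in spin-orbit dynamics. Celest Mech Dyn Astron 101:159–170

Celletti A, Chierchia L (2009) Quasi-periodic attractors in celestial mechanics. Arch Ration Mech Anal 191:311–345

de Oliveira VM (2023) Multistability and Gibbs entropy in the planar dissipative spin-orbit problem. arXiv:2307.12969

Goldreich P (1966) Final spin states of planets and satellites. Astron J 71:1–7

Goldreich P, Peale S (1966) Spin-orbit coupling in the solar system. Astron J 71:425–438

Henrard J (1985) Spin-orbit resonance and the adiabatic invariant. In: Resonances in the Motion of Planets, Satellites and Asteroids. Universidade de São Paulo

Hut P (1981) Tidal evolution in close binary systems. Astron Astrophys 99:126–140

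Kuksin S, Pöschel J (1994) On the inclusion of analytic symplectic maps in analytic Hamiltonian flows and its applications. In: Seminar on Dynamical Systems. Birkhäuser, pp 96–116

Massetti JE (2015) The parameters space of the spin-orbit problem I. Normally hyperbolic invariant circles. arXiv:1512.01486

Neishtadt AI (2005) Capture into resonance and scattering on resonances in two-frequency systems. Proc Steklov Inst Math 250:183–203

Neishtadt AI (2017) Averaging method for systems with separatrix crossing. arXiv:1705.04347

Neishtadt AI, Okunev A (2021) Averaging and passage through resonances in two-frequency systems near separatrices. arXiv:2108.08540

Pöschel J (2001) A lecture on the classical KAM theorem. Proc Symp Pure Math 69:707–732; arXiv:0908.2234

Shang Z (2000) A note on the KAM theorem for symplectic mappings. J Dyn Differ Equ 12:357–383

Simó C, Vieiro A (2010) Planar radial weakly dissipative diffeomorphisms. Chaos 20:043138
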